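\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gs}[2]{\langle #1,\,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[The generalized Borwein conjecture]{The generalized Borwein
conjecture for almost all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bressoud's generalized Borwein conjecture predicts that certain alternating
sums of $q$-binomial coefficients, depending on an integer $K$ and on
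fractions $\alpha,\beta$ with denominator $K$, have nonnegative
coefficients. We prove this for all but a proportion $O(K^{-1/7})$ of the
admissible parameters, by showing that the sums are generating functions of
explicit sets of partitions. The same is proved for the more general
conjecture of Berkovich and Dhar. The underlying criterion is not
asymptotic, and gives families of cases for every $K\geq 2$. It rests on
a positivity theorem for Burge's doubly-bounded polynomials in which the
quadratic exponent is allowed to vary.
\end{abstract}

\maketitle

\section{Introduction}
Around 1990 P.\ Borwein conjectured that the three polynomials in the
dissection
\begin{equation*}
\prod_{k=1}^n(1-q^{3k-2})(1-q^{3k-1})=A_n(q^3)-qB_n(q^3)-q^2C_n(q^3)
\end{equation*}
have no negative coefficients \cite{Andrews95}. This was proved by Wang
\cite{Wang22}, using saddle-point estimates and a large computer
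verification. Related products have since been treated in a similar way by
Wang and Krattenthaler \cite{WK22} and by Ma \cite{Ma26}. These proofs do not
tell us what the coefficients count, and they leave open a much wider
conjecture of Bressoud, which is the subject of this paper.

Write $\Z_+$ for the nonnegative integers, and let
\begin{equation*}
\qbin{n}{m}=\prod_{k=1}^m\frac{1-q^{n-m+k}}{1-q^k}
\qquad\text{for $0\leq m\leq n$,}
\end{equation*}
with the value $0$ for all other integers $m,n$. Bressoud
\cite{Bressoud96} considered the polynomials
\begin{equation}\label{Gdef}
G(N,M;\alpha,\beta,K)=
\sum_{j\in\Z}(-1)^j q^{\frac{1}{2}Kj((\alpha+\beta)j+\alpha-\beta)}
\qbin{M+N}{N-Kj},
\end{equation}
among which are $A_n(q)=G(n,n;4/3,5/3,3)$, $B_n(q)$ and $C_n(q)$.

\begin{conjecture}[Bressoud]\label{conjBr}
Let $K\geq 1$ and $N,M,\alpha K,\beta K\in\Z_+$. Assume that
$\beta-K\leq N-M\leq K-\alpha$ and that $1\leq\alpha+\beta\leq 2K-1$, the
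last two inequalities being strict if $K=2$. Then all coefficients of
$G(N,M;\alpha,\beta,K)$ are nonnegative.
\end{conjecture}

For a given $K$ there are about $\frac43K^5$ choices of
$(\alpha,\beta,N-M)$, and each choice is an assertion about an infinite
sequence of polynomials. For the $O(K^3)$ choices with $\alpha,\beta\in\Z$
the conjecture holds because $G$ counts partitions with prescribed hook
differences, by a theorem of Andrews, Baxter, Bressoud, Burge, Forrester and
Viennot \cite{ABBBFV87}. That interpretation has no meaning for fractional
$\alpha$ and $\beta$.

The first fractional cases are due to Bressoud \cite{Bressoud81} and to
Ismail, Kim and Stanton \cite{IKS99}. Warnaar \cite{WarnaarI} iterated the
Burge transform to settle $G(n,n;b,b+1/K,K)$ for $0<b<K$ coprime to $K$,
together with some companions. More families were found by
applying positivity-preserving transformations to known cases
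\cite{WarnaarII,BW05,Berkovich20,Berkovich22,BD25,BD25b}. As far as we can
tell, these results together account for a proportion of the parameters that
tends to zero as $K$ grows.

Berkovich and Dhar have extended the conjecture to all the polynomials of
\cite{ABBBFV87}, and we shall work in this generality. Fix integers $0<v<w$.
Let $\chi(j)$ be $1$ if $j\equiv 0\pmod w$, $-1$ if $j\equiv v\pmod w$, and
$0$ otherwise, and put
\begin{equation}\label{Gvw}
G_{v,w}(N,M;\alpha,\beta,K)=\sum_{j\in\Z}\chi(j)\,
q^{K(\alpha+\beta)j(j-v)/w+K\beta j}\qbin{M+N}{M-Kj}.
\end{equation}
This is the polynomial $D_{wK,vK}(N,M;\alpha,\beta)$ of
\cite{WarnaarI,BD25}, and the substitution $j\to-j$ shows that $G_{1,2}=G$.
With $h=N-M$ we set
\begin{equation}\label{primes}
\alpha'=(w-v)K-h-\alpha,\qquad \beta'=vK+h-\beta,
\end{equation}
so that $\alpha+\alpha'+\beta+\beta'=wK$. The triple $(\alpha,\beta,h)$ is
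called \emph{admissible} if $\alpha K$, $\beta K$ and $h$ are integers, the
four numbers $\alpha,\alpha',\beta,\beta'$ are nonnegative, and
$1\leq\alpha+\beta\leq wK-1$.

\begin{conjecture}[Berkovich and Dhar \cite{BD25}]\label{conjBD}
If $(\alpha,\beta,N-M)$ is admissible, and if $1<\alpha+\beta<3$ in the case
$(vK,wK)=(2,4)$, then $G_{v,w}(N,M;\alpha,\beta,K)$ has nonnegative
coefficients.
\end{conjecture}

Our main result is that both conjectures hold for almost all parameters, and
for a combinatorial reason.

\begin{theorem}\label{thmdensity}
There is an absolute constant $C$ such that, for all $K\geq1$ and $0<v<w$,
the following holds for all but a proportion at most $CK^{-1/7}$ of the
admissible triples $(\alpha,\beta,h)$. For every $N,M\in\Z_+$ with $N-M=h$,
the polynomial $G_{v,w}(N,M;\alpha,\beta,K)$ is the generating function of
an explicit set of partitions with at most $M$ parts, each at most $N$. In
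particular its coefficients are nonnegative.
\end{theorem}

The set of partitions is described in Section~\ref{secGB}. Membership is
decided by a finite automaton, independent of the size of the partition,
which reads each step of its boundary at most once.
Theorem~\ref{thmdensity} is deduced from a criterion that applies to each
individual $K$.

\begin{theorem}\label{thmcrit}
Let $K=a+b$ with $a,b$ positive integers, and let $h\in\Z$. Suppose that
there are $x,y,z,\bar x,\bar y,\bar z\in\Z_+$ such that
\begin{equation}\label{crit1}
(\beta',\beta)=(x,y)+\frac{z}{K}(a,b),\qquad
(\alpha',\alpha)=(\bar x,\bar y)+\frac{\bar z}{K}(a,b),
\end{equation}
and such that the point $(x+\bar x,y+\bar y)$ lies in one of the two
rectangles
\begin{equation}\label{crit2}
[0,(w-1)a]\times[0,(w-1)b],\qquad [a,wa]\times[b,wb].
\end{equation}
Then the conclusion of Theorem~\ref{thmdensity} holds for $(\alpha,\beta,h)$.
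\end{theorem}

The last section of \cite{WarnaarI} draws attention to the difficulty of the
case in which $N=M$ and neither $\alpha$ nor $\beta$ is an integer. Here are
some consequences of the criterion for that case.

\begin{theorem}\label{thmfam}
Let $K\geq 2$ and $n,\alpha K,\beta K\in\Z_+$. Then $G(n,n;\alpha,\beta,K)$
has nonnegative coefficients in each of the following situations:
\begin{itemize}
\item[(i)] $\alpha,\beta>0$ and $1<\alpha+\beta<3$;
\item[(ii)] $\alpha,\beta<K$ and $2K-3<\alpha+\beta<2K-1$;
\item[(iii)] $|\alpha-b|\leq1$, $|\beta-b|\leq 1$ and $|\alpha+\beta-2b|<1$
for some integer $0<b<K$ coprime to $K$.
\end{itemize}
In particular, if $K$ is prime, Conjecture~\ref{conjBr} is true whenever
$N=M$, $|\alpha-\beta|\leq 1$ and $\alpha+\beta$ is not an odd integer.
\end{theorem}

Part (iii) contains the family $(\alpha,\beta)=(b,b+1/K)$ of
\cite{WarnaarI}. For prime $K$ it enlarges these $K-1$ pairs to at least
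about $2K^3$ pairs.

We do not prove either conjecture in full. In particular the Borwein
polynomials, which have $\alpha+\beta=3$, are just out of reach; the
obstruction is explained in Section~\ref{secdis}.

The proofs are elementary. As in \cite{ABBBFV87} we use the $q$-Pascal
recurrences, and as in the work of Burge \cite{Burge93} (see also
\cite{FLW97}) we first cut a partition into two along a Durfee rectangle.
Each of the two pieces can then be shortened at either of its ends, which
gives four recurrences. The new observation is that the four can be used
together, being interchanged as the calculation proceeds. They then form a
closed, subtraction-free system for a wide range of quadratic exponents.

\section{Words and the Burge polynomials}\label{secwords}
An \emph{inversion} of a word $\sigma$ in the letters $0$ and $1$ is a pair
of positions holding a $1$ and, further to the right, a $0$. We write
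$\inv\sigma$ for the number of inversions. Recording for each $1$ the number
of zeros to its right identifies the words having $N$ zeros and $M$ ones
with the partitions having at most $M$ parts, each at most $N$. Under this
identification $\inv$ is the size of the partition.

It is convenient to abbreviate
\begin{equation*}
\gs{\ell}{m}=\gs{m}{\ell}=\qbin{\ell+m}{\ell}.
\end{equation*}
This vanishes unless $\ell,m\geq 0$, and it is the generating function, by
inversions, of words with $\ell$ zeros and $m$ ones
\cite[Ch.~3]{Andrews76}. For all integers $\ell,m$ with
$(\ell,m)\neq(0,0)$ we have the $q$-Pascal recurrences
\begin{equation}\label{pascal}
\gs{\ell}{m}=\gs{\ell-1}{m}+q^{\ell}\gs{\ell}{m-1}
=q^m\gs{\ell-1}{m}+\gs{\ell}{m-1}.
\end{equation}

Now take a word with $n$ zeros and $m$ ones, and cut it after $n+r$ letters,
where $-n\leq r\leq m$. Suppose the left piece has $d_1$ ones and the right
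piece has $d_2$ zeros. Then $d_1-d_2=r$, and exactly $d_1d_2$ inversions
straddle the cut. This gives the $q$-Chu--Vandermonde sum
\begin{equation}\label{vdm}
\gs{n}{m}=\sum_{d_1-d_2=r}q^{d_1d_2}\gs{n-d_2}{d_1}\gs{m-d_1}{d_2}
\qquad(-n\leq r\leq m),
\end{equation}
in which $d_1\times d_2$ is the Durfee rectangle. If $n<0$ or $m<0$, both
sides of \eqref{vdm} vanish whatever the value of $r$.

The products on the right of \eqref{vdm} are the ones studied by Burge. In
the notation of \cite{WarnaarI} their symmetric form is
\begin{equation*}
\B(L,M,a,b)=\gs{L+a}{M-b}\gs{L-a}{M+b}.
\end{equation*}

\section{A positivity theorem for pairs of words}\label{secpairs}
Fix positive integers $a,b$ and integers $0<v<w$. Let $\Sg\subset\Z^3$ be the
set of all $\Z_+$-linear combinations of
\begin{equation*}
e_1=(1,0,0),\qquad e_2=(0,1,a),\qquad e_3=(1,0,b),\qquad e_4=(0,1,0).
\end{equation*}
A \emph{representation} of $p\in\Sg$ is a vector $\lambda\in\Z_+^4$ with
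$p=\sum_k\lambda_ke_k$. It need not be unique, because
\begin{equation}\label{relation}
ae_1+be_2=ae_3+be_4=(a,b,ab).
\end{equation}
We pair the indices by $1^*=2$, $2^*=1$, $3^*=4$ and $4^*=3$.

Given an integer $c$, put
\begin{equation*}
t=(wa,wb,c),\qquad \I=\{p\in\Sg:\ t-p\in\Sg\}.
\end{equation*}
The set $\I$ is finite, and each $p=(P,Q,R)\in\I$ satisfies
\begin{equation}\label{PQ}
0\leq P\leq wa,\qquad 0\leq Q\leq wb.
\end{equation}
We say that the index $k$ is \emph{legal} at $p\in\I$ if $p-e_k\in\Sg$ and
$t-p-e_{k^*}\in\Sg$. In that case both $p-e_k$ and $p+e_{k^*}$ belong to
$\I$. Everything that follows depends on the next lemma.

\begin{lemma}\label{lemlegal}
If $t$ has at least two representations, then there is a legal index at
every $p\in\I$ other than $0$ and $t$.
\end{lemma}

\begin{proof}
Let $a_0=a/\gcd(a,b)$ and $b_0=b/\gcd(a,b)$. The integer relations among
$e_1,\dots,e_4$ are the multiples of $\rho=(a_0,b_0,-a_0,-b_0)$. Let
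$\lambda$ and $\mu$ be representations of $p$ and $t-p$, so that
$\nu=\lambda+\mu$ represents $t$. A second representation of $t$ differs from
$\nu$ by a nonzero multiple of $\rho$. Hence either $\nu_1\geq a_0$ and
$\nu_2\geq b_0$, or $\nu_3\geq a_0$ and $\nu_4\geq b_0$. We treat the first
alternative. For the second, interchange the indices $1,2$ with $3,4$ and
replace $\rho$ by $-\rho$.

Suppose that no index is legal at $p$. Then
\begin{equation}\label{stuck}
\lambda_k\,\mu_{k^*}=0\qquad(k=1,2,3,4),
\end{equation}
and the same is true for any other representations of $p$ and $t-p$. If
$\lambda_1>0$ then $\mu_2=0$, so $\lambda_2=\nu_2>0$, and so $\mu_1=0$. In
the same way $\lambda_2>0$ implies $\mu_1=\mu_2=0$. Therefore
$\mu_1=\mu_2=0$ or $\lambda_1=\lambda_2=0$.

If $\mu_1=\mu_2=0$, then $\lambda-\rho$ is a representation of $p$ whose last
two entries are positive. Applying \eqref{stuck} to $\lambda-\rho$ and $\mu$
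gives $\mu_3=\mu_4=0$, that is, $p=t$. If $\lambda_1=\lambda_2=0$, then
$\mu-\rho$ is a representation of $t-p$ whose last two entries are positive.
This gives $\lambda_3=\lambda_4=0$, that is, $p=0$.
\end{proof}

Assume for the moment that $t$ has at least two representations. A pair of
words $(\sigma,\tau)$ has four \emph{ends}, which we number as follows:
\begin{center}
\begin{tabular}{ll}
1: the first letter of $\sigma$,\qquad\qquad & 2: the last letter of $\tau$,\\
3: the last letter of $\sigma$, & 4: the first letter of $\tau$.
\end{tabular}
\end{center}
Starting from a pair $(\sigma,\tau)$ and a point $p\in\I$, repeat the
following steps until a decision is reached.
\begin{itemize}
\item[(a)] If $p=0$ or $p=t$, \emph{reject}.
\item[(b)] Otherwise, if $\sigma$ or $\tau$ is empty, \emph{accept}.
\item[(c)] Otherwise, let $k$ be the smallest legal index at $p$, and delete
the letter at end $k$. Replace $p$ by $p-e_k$ if that letter is $0$, and by
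$p+e_{k^*}$ if it is $1$.
\end{itemize}
By Lemma~\ref{lemlegal} step (c) can always be carried out, and $p$ never
leaves $\I$. If the outcome is acceptance, we say that the original pair is
\emph{accepted from} the original point $p$.

For $p=(P,Q,R)\in\I$ and integers $\ell_1,m_1,\ell_2,m_2$ subject to
\begin{equation}\label{offsets}
\ell_2-\ell_1=va-P,\qquad m_1-m_2=vb-Q,
\end{equation}
define
\begin{multline}\label{Fdef}
F_p(\ell_1,m_1;\ell_2,m_2)\\
=\sum_{j\in\Z}\chi(j)\,q^{cj(j-v)/w+Rj}
\gs{\ell_1+aj}{m_1-bj}\gs{\ell_2-aj}{m_2+bj}.
\end{multline}

\begin{theorem}\label{thmpairs}
If $t$ has at least two representations, then
\begin{equation}\label{eqpairs}
F_p(\ell_1,m_1;\ell_2,m_2)=\sum q^{\inv\sigma+\inv\tau},
\end{equation}
where the sum is over the pairs $(\sigma,\tau)$ accepted from $p$ in which
$\sigma$ has $\ell_1$ zeros and $m_1$ ones, and $\tau$ has $\ell_2$ ones and
$m_2$ zeros.
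\end{theorem}

The proof is given in the next section. When $c=wab$ and $R=aQ$, the ends $1$
and $2$ would suffice, and $F_p$ is one of Burge's generating functions for
restricted partition pairs \cite{Burge93}. The point of
Theorem~\ref{thmpairs} is that $c$ may be far from $wab$. This is most
easily seen in the symmetric case.

\begin{corollary}\label{corB}
Let $\Gamma=\{ka+lb:\ 0\leq k\leq b,\ 0\leq l\leq a\}$, with $k,l$ integers.
If $d$, $d'$ and $d+d'-ab$ all lie in $\Gamma$, then
\begin{equation}\label{Bsum}
\sum_{j\in\Z}(-1)^jq^{d\binom{j+1}{2}+d'\binom{j}{2}}\B(L,M,aj,bj)
\end{equation}
has nonnegative coefficients for all $L,M\in\Z_+$.
\end{corollary}

\begin{proof}
Take $(v,w)=(1,2)$, $c=d+d'$ and $p=(a,b,d)$, so that \eqref{Bsum} is
$F_p(L,M;L,M)$. A point $(a,b,R)$ lies in $\Sg$ exactly when $R\in\Gamma$.
Thus $p$, $t-p$ and $t-(a,b,ab)$ lie in $\Sg$, and by \eqref{relation} the
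point $t$ has two representations.
\end{proof}

For coprime $a,b$ the set $\Gamma$ contains $ab$ and $ab\pm1$. The choices
$d=ab$ and $d'=ab\pm1$ give the positivity of the two trees of doubly-bounded
Rogers--Ramanujan polynomials in \cite[Sec.~3]{WarnaarI}. For $b=1$ the
hypothesis of the corollary is simply
\begin{equation}\label{b1}
0\leq d,d'\leq 2a,\qquad a\leq d+d'\leq 3a.
\end{equation}

\section{Proof of Theorem \ref{thmpairs}}\label{secproof}
Throughout, $p\in\I$ and \eqref{offsets} holds. We will use repeatedly that
$\chi(j)\neq0$ implies $j=0$, $j\geq v$ or $j\leq v-w$.

\subsection{The terms with $j\neq0$}\label{sssupport}
Suppose that the $j$th term of \eqref{Fdef} is nonzero. If $j\geq v$, then
$\ell_2\geq va$ and $m_1\geq vb$, and \eqref{offsets} gives $\ell_1\geq P$
and $m_2\geq Q$. If $j\leq v-w$, then $\ell_1\geq(w-v)a$ and
$m_2\geq(w-v)b$, and \eqref{offsets} gives $\ell_2\geq wa-P$ and
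$m_1\geq wb-Q$. In view of \eqref{PQ}, in both cases the four arguments are
nonnegative, and neither $(\ell_1,m_1)$ nor $(\ell_2,m_2)$ is $(0,0)$.

There are two consequences. First, $F_p=0$ if one of its arguments is
negative. Second, if $(\ell_1,m_1)$ or $(\ell_2,m_2)$ equals $(0,0)$, then
only $j=0$ contributes, and
\begin{equation}\label{empty}
F_p(\ell_1,m_1;\ell_2,m_2)=\gs{\ell_1}{m_1}\gs{\ell_2}{m_2}.
\end{equation}

\subsection{The cases $p=0$ and $p=t$}\label{sswalls}
If $p=0$, then $\ell_2=\ell_1+va$ and $m_1=m_2+vb$. The substitution
$j\to v-j$ interchanges the two $q$-binomial coefficients in \eqref{Fdef},
fixes the exponent $cj(j-v)/w$, and changes the sign of $\chi(j)$. Hence
$F_0=0$.

If $p=t$, then $\ell_1=\ell_2+(w-v)a$ and $m_2=m_1+(w-v)b$, and the exponent
is $cj(j-v+w)/w$. The substitution $j\to v-w-j$ now has the same three
effects, so that $F_t=0$.

\subsection{The four recurrences}
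Suppose that the four arguments are nonnegative, and that neither
$(\ell_1,m_1)$ nor $(\ell_2,m_2)$ is $(0,0)$. Then for no $j$ is
$(\ell_1+aj,m_1-bj)$ or $(\ell_2-aj,m_2+bj)$ equal to $(0,0)$, since for
$j\neq0$ one entry of each pair is positive. We may therefore apply either
form of \eqref{pascal} to either factor, in every term of \eqref{Fdef}.
Displaying only the argument that changes, we obtain
\begin{equation}\label{four}
\begin{aligned}
F_p&=F_{p-e_1}(\ell_1-1)+q^{\ell_1}F_{p+e_2}(m_1-1)&&(k=1),\\
F_p&=q^{\ell_2}F_{p-e_2}(m_2-1)+F_{p+e_1}(\ell_2-1)&&(k=2),\\
F_p&=q^{m_1}F_{p-e_3}(\ell_1-1)+F_{p+e_4}(m_1-1)&&(k=3),\\
F_p&=F_{p-e_4}(m_2-1)+q^{m_2}F_{p+e_3}(\ell_2-1)&&(k=4).
\end{aligned}
\end{equation}
Indeed, the changes in $P$ and $Q$ are those dictated by \eqref{offsets}, and
the changes in $R$ come from the factors $q^{\ell_1+aj}$, $q^{\ell_2-aj}$,
$q^{m_1-bj}$ and $q^{m_2+bj}$, respectively. If $k$ is legal at $p$, then
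both subscripts on the right of the $k$th line lie in $\I$.

\subsection{The induction}
We prove \eqref{eqpairs} by induction on $\ell_1+m_1+\ell_2+m_2$. If an
argument is negative, both sides vanish by Section~\ref{sssupport}. If $p$
is $0$ or $t$, both sides vanish by Section~\ref{sswalls} and step (a). If
$p\neq0,t$ and one of the words is empty, every pair is accepted, and
\eqref{eqpairs} is \eqref{empty}.

In the remaining case let $k$ be the smallest legal index at $p$, and sort
the pairs by their letter at end $k$. Deleting that letter destroys the
following number of inversions:
\begin{center}
\begin{tabular}{c|cccc}
 & $k=1$ & $k=2$ & $k=3$ & $k=4$\\ \hline
letter $0$ & $0$ & $\ell_2$ & $m_1$ & $0$\\
letter $1$ & $\ell_1$ & $0$ & $0$ & $m_2$
\end{tabular}
\end{center}
By step (c), the right side of \eqref{eqpairs} therefore satisfies the $k$th
line of \eqref{four}, the two terms corresponding to the letters $0$ and $1$.
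The induction hypothesis applies to both terms, and the proof is
complete.\qed

\section{The generalized Borwein conjecture}\label{secGB}
We now describe the partitions promised in the introduction. Assume the
hypotheses of Theorem~\ref{thmcrit}, write $X=x+\bar x$ and $Y=y+\bar y$, and
set
\begin{equation*}
\nu=(X,\;Y,\;wa-X,\;wb-Y).
\end{equation*}
By \eqref{crit2} we have $\nu\in\Z_+^4$, and one of the two vectors
$\nu\pm(a,b,-a,-b)$ is also in $\Z_+^4$. Adding the four equations in
\eqref{crit1} gives $X+Y+z+\bar z=wK$, so that $\nu_3+\nu_4=z+\bar z$. We can
thus fix integers $0\leq z_3\leq\nu_3$ and $0\leq z_4\leq\nu_4$ with
$z_3+z_4=z$. Put
\begin{align*}
t&=(wa,wb,c)=\nu_1e_1+\nu_2e_2+\nu_3e_3+\nu_4e_4,\\
p&=(P,Q,R)=xe_1+ye_2+z_3e_3+z_4e_4,
\end{align*}
and $r=vb-Q$. Then $t$ has at least two representations, and $p\in\I$.

Consider a word with $N$ zeros and $M$ ones. If $-N\leq r\leq M$, cut it
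after $N+r$ letters into a left piece $\sigma$ and a right piece $\tau$, and
call it \emph{good} if $(\sigma,\tau)$ is accepted from $p$. If $r<-N$ or
$r>M$, call every word good. Theorem~\ref{thmcrit} is a consequence of the
following more precise statement.

\begin{theorem}\label{thmgood}
Under the hypotheses of Theorem~\ref{thmcrit}, for all $N,M\in\Z_+$ with
$N-M=h$,
\begin{equation*}
G_{v,w}(N,M;\alpha,\beta,K)=\sum_{\pi}q^{\inv\pi},
\end{equation*}
where $\pi$ runs over the good words with $N$ zeros and $M$ ones.
\end{theorem}

\begin{proof}
From $P=x+z_3$, $Q=y+z_4$, $R=ay+bz_3$ and $c=aY+b(wa-X)$ we find
\begin{equation}\label{dict}
\begin{aligned}
P+Q&=x+y+z=vK+N-M,\\
R+bQ&=Ky+bz=K\beta,\\
c+wb^2&=KY+b(z+\bar z)=K(\alpha+\beta).
\end{aligned}
\end{equation}
Let $N_j=N+Kj$, $M_j=M-Kj$ and $r_j=r-2bj=b(v-2j)-Q$. The $q$-binomial
coefficient in \eqref{Gvw} is $\gs{N_j}{M_j}$, and the first line of
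\eqref{dict} gives
\begin{equation}\label{range}
N_j+r_j=M_j+P-a(v-2j),\qquad M_j-r_j=N_j-P+a(v-2j).
\end{equation}

Suppose first that $r>M$. By \eqref{PQ} and the case $j=0$ of \eqref{range},
we have $M<vb$ and $N<P-va\leq(w-v)a$. Similarly, if $r<-N$, then
$N<(w-v)b$ and $M<va$. In both cases $M<vK$ and $N<(w-v)K$. Only $j=0$ then
contributes to \eqref{Gvw}, and the theorem holds.

Now let $-N\leq r\leq M$. We claim that $-N_j\leq r_j\leq M_j$ whenever
$\chi(j)\neq0$ and $N_j,M_j\geq0$. For $j=0$ this is our assumption. For
$j\geq v$ we have $v-2j<0$, so $r_j\leq0$, and $N_j+r_j\geq0$ by
\eqref{range}. For $j\leq v-w$ we have $v-2j>w$, so $r_j\geq0$ by \eqref{PQ},
and $M_j-r_j\geq0$ by \eqref{PQ} and \eqref{range}. This proves the claim.

We may therefore expand each $\gs{N_j}{M_j}$ in \eqref{Gvw} by \eqref{vdm},
with $r_j$ in place of $r$. Write $d_1=m_1-bj$ and $d_2=m_2+bj$. Then
$m_1-m_2=r$ and
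\begin{gather*}
N_j-d_2=(N-m_2)+aj,\qquad M_j-d_1=(M-m_1)-aj,\\
d_1d_2=m_1m_2-b^2j(j-v)-bQj.
\end{gather*}
Interchanging the two finite sums and using the last two lines of
\eqref{dict}, we arrive at
\begin{equation}\label{GF}
G_{v,w}(N,M;\alpha,\beta,K)
=\sum_{m_1-m_2=r}q^{m_1m_2}F_p(N-m_2,m_1;M-m_1,m_2).
\end{equation}
The arguments of $F_p$ satisfy \eqref{offsets}, by the first line of
\eqref{dict}. By Theorem~\ref{thmpairs}, the summand is the generating
function of the good words whose left piece has $m_1$ ones and whose right
piece has $m_2$ zeros.
\end{proof}

As an illustration take
\begin{equation*}
G(n,n;2/3,2/3,3)=\sum_{j\in\Z}(-1)^jq^{2j^2}\qbin{2n}{n-3j}.
\end{equation*}
We can use $(a,b)=(2,1)$, $(x,y,z)=(\bar x,\bar y,\bar z)=(1,0,2)$ and
$z_3=z_4=1$. This gives $t=(4,2,2)$, $p=(2,1,1)$ and $r=0$, so words are cut
in the middle. For $n=3$ the polynomial is $\qbin{6}{3}-2q^2$, and the two
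rejected words are the two with two inversions. With the end that is read
written above each arrow, their runs are
\begin{align*}
001|101:&\quad (2,1,1)\xrightarrow{3}(2,2,1)\xrightarrow{4}(3,2,2)
\xrightarrow{2}(4,2,2),\\
010|011:&\quad (2,1,1)\xrightarrow{3}(1,1,0)\xrightarrow{1}(0,1,0)
\xrightarrow{4}(0,0,0).
\end{align*}

To apply the criterion systematically, we put it in a more convenient form.
Let $\alpha K,\beta K,h\in\Z$. Choose $0<b<K$, put $a=K-b$, and choose
$z,\bar z\in\Z_+$ with
\begin{equation}\label{cong}
zb\equiv K\beta,\qquad \bar zb\equiv K\alpha\pmod K.
\end{equation}
Define $x,y,\bar x,\bar y$ by \eqref{crit1}. Then $y$ and $\bar y$ are
integers by \eqref{cong}. So are $x$ and $\bar x$, because $\beta+\beta'$ and
$\alpha+\alpha'$ are integers. With $\omega=(z+\bar z)/K$ and
$\delta=\alpha+\beta-wb$ we have
\begin{equation}\label{XY}
X=(w-\omega)a-\delta,\qquad Y=(w-\omega)b+\delta.
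\end{equation}
What has to be checked is that $x,y,\bar x,\bar y\geq0$, and that $(X,Y)$
lies in one of the rectangles \eqref{crit2}.

\begin{proof}[Proof of Theorem~\ref{thmfam}]
Here $(v,w)=(1,2)$ and $h=0$, so $\alpha'=K-\alpha$ and $\beta'=K-\beta$. In
case (i) take $b=1$, and in case (iii) take the given $b$. In both cases
$\gcd(b,K)=1$ and $|\delta|<1$. Solve \eqref{cong} with $0\leq z,\bar z<K$,
so that $0\leq\omega<2$.

Since $X$ and $Y$ are integers, \eqref{XY} shows that $a\leq X\leq2a$ and
$b\leq Y\leq 2b$ if $\omega\leq1$. It also shows that $0\leq X\leq a$ and
$0\leq Y\leq b$ if $\omega\geq1$. So $(X,Y)$ lies in one of the rectangles
\eqref{crit2}. By the symmetry between $\alpha$ and $\beta$, it remains to
show that $x,y\geq0$.

In case (iii) we have $y>\beta-b\geq-1$ and $x>K-\beta-a=b-\beta\geq-1$, as
required. In case (i) we have $y=\lfloor\beta\rfloor\in\{0,1,2\}$ and
$x=K-y-z$. This is nonnegative if $y\leq1$. If $y=2$, then $\alpha\geq1/K$
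and $\alpha+\beta\leq3-1/K$ force $z\leq K-2$, and again $x\geq0$.

Case (ii) follows from case (i) and the relation
\begin{equation*}
G(n,n;\alpha,\beta,K)\big|_{q\to1/q}=q^{-n^2}G(n,n;K-\alpha,K-\beta,K),
\end{equation*}
which holds term by term in \eqref{Gdef}. For the last assertion of the
theorem, apply (iii) with $b$ the integer nearest to $(\alpha+\beta)/2$.
\end{proof}

\section{Proof of Theorem \ref{thmdensity}}\label{secdensity}
We show that almost every admissible triple satisfies the hypotheses of
Theorem~\ref{thmcrit}. The idea is that $b$ can be chosen in many ways, and
that it is enough for the solutions of \eqref{cong} to be favourable for one
of them.

Put $W=wK$ and $\eps=K^{-1/6}$. By enlarging $C$ we may assume that $K$
exceeds any given absolute constant; in particular $\eps\leq1/10$ and
$\eps^2K\geq8$. All implied constants are absolute, and all terms $o(1)$
depend on $K$ alone.

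\subsection{Cells}
A \emph{cell} is the set of triples $(\alpha,\beta,h)$, with
$\alpha K,\beta K,h\in\Z$, that have given values of $\lfloor\alpha\rfloor$,
$\lfloor\beta\rfloor$ and $h$. It has $K^2$ elements, one for each pair of
residues $(K\beta,K\alpha)$ modulo $K$. Call a cell \emph{deep} if all its
elements satisfy
\begin{equation}\label{deep}
\min(\alpha,\alpha',\beta,\beta')\geq\eps W.
\end{equation}
Every element of a deep cell is admissible, and there are $\gg W^3$ deep
cells.

In a cell containing an admissible triple, each of the three integers
$\lfloor\alpha\rfloor$, $\lfloor\beta\rfloor$ and $vK+h=\beta+\beta'$ lies in
$[0,W]$. If the cell is not deep, then one of these integers is confined to
$O(\eps W)$ values once the other two are known. There are thus
$O(\eps W^3)$ such cells, and they contain a proportion $O(\eps)$ of the
admissible triples. It is therefore enough to prove that, in each deep cell,
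the criterion fails for a proportion at most $K^{-1/6+o(1)}$ of the elements.

\subsection{A sufficient condition}
Fix a deep cell. Let $\A$ be the set of integers $b$ coprime to $K$ with
\begin{equation*}
\Bigl|b-\frac{\lfloor\alpha\rfloor+\lfloor\beta\rfloor}{w}\Bigr|
\leq\frac{\eps^2K}{8}.
\end{equation*}
For $b\in\A$ and any triple in the cell,
\begin{equation}\label{delta}
|\delta|=|\alpha+\beta-wb|\leq\frac{\eps^2W}{8}+2\leq\frac{\eps^2W}{4}.
\end{equation}
By \eqref{deep} we have $2\eps W\leq\alpha+\beta\leq(1-2\eps)W$. Hence both
$b$ and $a=K-b$ are at least $\eps K$. By M\"obius inversion,
\begin{equation}\label{sizeA}
|\A|\geq\frac{\eps^2}{4}\varphi(K)-\sum_{d\mid K}1=K^{2/3-o(1)}.
\end{equation}

Let $Z$ be a set of $\lceil\eps K/8\rceil$ consecutive integers inside the
interval $[\eps W/8,\eps W/4]$. Such a set exists because the interval has
length at least $\eps K/4\geq\eps K/8+1$. The elements of $Z$ are distinct
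modulo $K$.

Suppose that a triple in the cell satisfies \eqref{cong} for some $b\in\A$
and $z,\bar z\in Z$. Since $z,\bar z\leq\eps W$, the inequality \eqref{deep}
gives $x,y,\bar x,\bar y\geq0$. Moreover
$\eps w/4\leq\omega\leq\eps w/2$, so \eqref{delta} gives
$|\delta|\leq\omega\min(a,b)$. It now follows from \eqref{XY} that
\begin{equation*}
(w-2\omega)a\leq X\leq wa,\qquad (w-2\omega)b\leq Y\leq wb.
\end{equation*}
As $w-2\omega\geq w(1-\eps)\geq1$, the point $(X,Y)$ lies in the second
rectangle of \eqref{crit2}. So Theorem~\ref{thmcrit} applies to this triple.

\subsection{A second moment estimate}
For residues $\xi,\eta$ modulo $K$, let $f(\xi,\eta)$ be the number of
$(b,z,\bar z)\in\A\times Z\times Z$ with $zb\equiv\xi$ and
$\bar zb\equiv\eta\pmod K$. We have to bound the number $E$ of pairs
$(\xi,\eta)$ at which $f$ vanishes. The mean of $f$ is
$\bar f=|\A||Z|^2/K^2$, and
\begin{equation*}
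\sum_{\xi,\eta}f(\xi,\eta)^2=\sum_{b,b'\in\A}T(b,b')^2,
\end{equation*}
where $T(b,b')$ is the number of $(z,z')\in Z^2$ with
$zb\equiv z'b'\pmod K$. Note that $T(b,b')\leq|Z|$.

With $S(k)=\sum_{z\in Z}e^{2\pi ikz/K}$ we have
\begin{equation}\label{fourier}
T(b,b')-\frac{|Z|^2}{K}=\frac1K\sum_{k=1}^{K-1}S(kb)\overline{S(kb')}.
\end{equation}
For $k\not\equiv0\pmod K$ the geometric sum satisfies
$|S(k)|\leq1/(2\|k/K\|)$, where $\|\cdot\|$ is the distance to the nearest
integer. Put $\Lambda=1+\log K$. Then for each divisor $d$ of $K$,
\begin{equation}\label{harmonic}
\sum_{0<l<K/d}|S(ld)|\leq\frac{K}{d}\,\Lambda.
\end{equation}

Fix $0<k<K$ and let $d=\gcd(k,K)$. As $b'$ runs over $\A$, the residue $kb'$
is a nonzero multiple of $d$, and it takes no value more than $d$ times. So
\eqref{harmonic} gives $\sum_{b'\in\A}|S(kb')|\leq K\Lambda$. The case $d=1$
of \eqref{harmonic} gives $\sum_{k=1}^{K-1}|S(kb)|\leq K\Lambda$ for each
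$b\in\A$. Summing \eqref{fourier}, we obtain
\begin{equation*}
\sum_{b,b'\in\A}\Bigl|T(b,b')-\frac{|Z|^2}{K}\Bigr|\leq|\A|K\Lambda^2.
\end{equation*}
Since $T(b,b')+|Z|^2/K\leq2|Z|$, it follows that
\begin{equation*}
E\bar f^{\,2}\leq\sum_{\xi,\eta}\bigl(f(\xi,\eta)-\bar f\bigr)^2
=\sum_{b,b'\in\A}\Bigl(T(b,b')^2-\frac{|Z|^4}{K^2}\Bigr)
\leq2|Z||\A|K\Lambda^2.
\end{equation*}
Finally, by \eqref{sizeA} and $|Z|\geq\eps K/8$,
\begin{equation*}
\frac{E}{K^2}\leq\frac{2K^3\Lambda^2}{|\A||Z|^3}
\leq\frac{2^{10}\Lambda^2}{\eps^3|\A|}\leq K^{-1/6+o(1)}.
\end{equation*}
This completes the proof.\qed

The last estimate holds in each deep cell separately. Among the $O(K^2)$
cells of Conjecture~\ref{conjBr} with $h=0$, only $O(\eps K^2)$ fail to be
deep. Hence $G(n,n;\alpha,\beta,K)$ also has nonnegative coefficients, for
every $n$, for all but a proportion $O(K^{-1/7})$ of the admissible pairs
$(\alpha,\beta)$.

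\section{Outlook: what is left of the conjecture?}\label{secdis}
We end by describing two kinds of parameters in Conjecture~\ref{conjBr} that
Theorem~\ref{thmcrit} does not reach.

The first kind lies near the boundary of the admissible region. If $N-M=1-K$
and $0<\beta<1$, for example, then $\beta+\beta'=1$, and \eqref{crit1} forces
$z=1$ and $b=K\beta$. The freedom in the choice of $b$, on which
Section~\ref{secdensity} relies, has then disappeared.

The second kind is arithmetic. Let $K$ be prime and let $\alpha+\beta$ be an
odd integer. Then \eqref{cong} makes $\omega$ an integer, while $\delta$ is
odd, and \eqref{XY} shows that $(X,Y)$ misses both rectangles
\eqref{crit2}. This is exactly what happens for the Borwein polynomials.
Formula \eqref{vdm} with $r=-2j$ gives
\begin{equation}\label{An}
A_n(q)=\sum_{m=0}^nq^{m^2}\sum_{j\in\Z}(-1)^j
q^{4\binom{j+1}{2}+3\binom{j}{2}}\B(n-m,m,2j,j).
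\end{equation}
Here $d+d'=7$, whereas \eqref{b1} with $a=2$ allows $d+d'\leq6$. The bound
cannot be relaxed. For $n=6$ and $m=2$ the inner sum in \eqref{An} is
\begin{equation*}
\qbin{6}{2}^2-(q^3+q^4)\qbin{7}{1}\qbin{5}{2}+q^{13}+q^{15},
\end{equation*}
in which the coefficient of $q^{14}$ is $5-6=-1$. A combinatorial proof of
the original Borwein conjecture that starts from \eqref{An} would therefore
have to cancel terms coming from Durfee rectangles of different sizes.

\end{document}
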